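\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amssymb,hyperref}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\renewcommand{\d}{{\rm d}}
\newcommand{\per}{{\rm per}}
\newcommand{\df}{\stackrel{\mbox{\tiny$def.$}}{=}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Sprinkled Decoupling\\ for Hammersley's Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sprinkled decoupling inequality of Pimentel and Viveros \cite{PiVi} for the stationary Hammersley process. After a change of scale, the symmetries of the process reduce all relative positions of the two boxes to a single one. In that position the boxes are decoupled by erasing the sinks between them. The argument also improves the error from $10e^{-c\epsilon^4 \d}$ to $e^{-c\epsilon^3 \d}$, with explicit constants, where $\epsilon$ is the sprinkling parameter and $\d$ is the distance between the boxes.
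\end{abstract}

\section{Model and Result}

\subsection{Introduction}
Correlations in a conservative particle system decay slowly, often too slowly for a renormalization argument. Sprinkling is a way around this obstacle: one allows a small change of density, and in return the probability of two distant monotone events is bounded by a product, up to a very small error. The method is well established for random interlacements \cite{PoTe,Sz} and for the symmetric exclusion process \cite{BaTe,HiKiTe}. Pimentel and Viveros \cite{PiVi} proved an inequality of this kind for Hammersley's process \cite{AlDi,Ha}, which is totally asymmetric, and applied it to a detection problem and to a random walk in dynamic random environment.

The proof in \cite{PiVi} has two regimes. When the boxes are separated mainly in space, the authors erase the flux of particles through a vertical line (the sinks) and show that the second box is unlikely to notice. When they are separated mainly in time, the authors run two processes from independent initial conditions and prove that these become locally ordered. This takes a crossing lemma for geodesics, two-sided large deviation bounds for exit points, and a coupling lemma that combines the two.

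Our observation is that the second regime can be dispensed with. At density $\lambda$, disturbances travel with the characteristic velocity $\lambda^{-2}$, and the inequality involves two densities $\lambda$ and $\lambda'$. In whatever direction the second box lies from the first, it is far from one of the two characteristics, and monotonicity allows us to work at that density. The scale can be chosen so that $\lambda\lambda'=1$. Reflection in the diagonal, which swaps space and time, then also swaps the two densities. As a result, separation in time turns into separation in space, and erasing the sinks is enough in every case.

The tools themselves are known. Cator and Groeneboom \cite[Lemma 2.2 and Corollary 2.1]{CaGr} used the fact that sinks are not felt to the right of the characteristic, together with comparison at a nearby density, to prove local convergence to equilibrium. The use of this fact for decoupling is taken from \cite[Section 2.3]{PiVi}; see \cite{ArBaHiSa} for lateral decoupling in other asymmetric systems. Our only estimate, Lemma \ref{Erase}, rests on an identity of Rains \cite{Ra}. The derivation of the identity by a change of measure, and its use to bound the probability that a geodesic starts along the wrong axis, follow the method of Emrah, Janjigian and Sepp\"al\"ainen \cite{EmJaSe} for exponential last-passage percolation. Both steps are short and are proved below. The contribution of this note is the reduction of the whole theorem to that one estimate.

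\subsection{Hammersley's Process (HP)}
Hammersley's process is driven by a Poisson process of intensity one in space-time, whose points we call clocks. At a clock $(y,s)$, the first particle to the right of $y$ jumps to $y$ at time $s$. For every $\lambda>0$, the Poisson process of intensity $\lambda$ on $\R$ is invariant \cite{AlDi}. We write $\P^\lambda$ and $\E^\lambda$ for the law and expectation of the corresponding stationary process $\eta=(\eta_t)_{t\in\R}$. It lives in the space $\cD$ of c\`adl\`ag paths with values in the locally finite counting measures on $\R$.

Trajectories are ordered by declaring $\eta\leq\zeta$ when $\eta_t\leq\zeta_t$ as measures for every $t$, and monotonicity of a function on $\cD$ refers to this order. A function is supported in the box $B=[x,y]\times[s,t]$ if it depends only on the restrictions to $[x,y]$ of $\eta_u$, $u\in[s,t]$. As in \cite{PiVi}, we put $\per(B)\df(y-x)+(t-s)$, and $\d(B_1,B_2)$ is the sum of the horizontal and vertical distances between two boxes, that is, their $\ell^1$ distance.

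\begin{thm}\label{Sprinkling}
Given $I=[\lambda_1,\lambda_2]\subseteq(0,\infty)$, set
$$K\df\max\{\lambda_2,1/\lambda_1\}\,,\qquad C_I\df 64K^4\,,\qquad c_I\df 2^{-12}K^{-7}\,.$$
Let $\lambda,\lambda'\in I$ be distinct and let $\epsilon\df|\lambda^{-2}-\lambda'^{-2}|$. Let $f_1,f_2:\cD\to[0,1]$ be measurable and supported in boxes $B_1,B_2$ with
\begin{equation}\label{Far}
\d(B_1,B_2)>C_I\epsilon^{-1}\big(\per(B_1)+\per(B_2)\big)\,.
\end{equation}
Assume that either
\begin{itemize}
\item[(a)] $\lambda<\lambda'$ and $f_2$ is non-decreasing, or
\item[(b)] $\lambda'<\lambda$ and $f_2$ is non-increasing.
\end{itemize}
Then
\begin{equation}\label{Main}
\E^\lambda[f_1f_2]\leq\E^\lambda[f_1]\,\E^{\lambda'}[f_2]+e^{-c_I\epsilon^3\d(B_1,B_2)}\,.
\end{equation}
\end{thm}

Since $\epsilon^4\leq\epsilon^3$ for $\epsilon<1$, this contains Theorem 1 of \cite{PiVi}, with $\epsilon_I=1$. (The normalization $f_i\in[0,1]$ is implicit in that statement and explicit in its proof.) We do not need $f_1$ to be monotone, and $B_2$ may lie on any side of $B_1$.

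\subsection{Overview of the Paper}
Section \ref{Graphical} recalls the standard facts about the stationary process that we take from the literature, and lists the symmetries that they imply. Section \ref{Sinks} proves attractiveness and bounds the effect of erasing the sinks. Theorem \ref{Sprinkling} is proved in Section \ref{Proof}. No result of \cite{PiVi} is used.

\section{Sprinkled Decoupling for Hammersley's Process}

\subsection{Graphical Construction and Symmetries}\label{Graphical}
The space-time paths of the particles, with jumps drawn as horizontal segments, are the level lines of a \emph{height function} $h$, defined up to an additive constant. Its horizontal increment $h(y,t)-h(x,t)$ equals $\eta_t((x,y])$. Its vertical increment $h(x,t)-h(x,s)$ counts the jumps from $(x,\infty)$ to $(-\infty,x]$ during $(s,t]$. For $t>0$ one has \cite{AlDi}
\begin{equation}\label{Variational}
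h(x,t)=\sup_{z\leq x}\big\{h(z,0)+L((z,0),(x,t))\big\}\,,
\end{equation}
where $L((z,0),(x,t))$ is the largest size of a chain of clocks in $(z,x]\times(0,t]$. Here a chain is a set that is totally ordered by the coordinatewise order of the plane.

In the first quadrant $[0,\infty)^2$ we use the description by sources and sinks. Consider locally finite sets $\alpha$ of \emph{sources} on the positive horizontal axis, $\beta$ of \emph{sinks} on the positive vertical axis, and $\omega$ of clocks in $(0,\infty)^2$. We always assume, as holds almost surely below, that no horizontal or vertical line other than the axes contains two of these points. Suppressing $\omega$ from the notation, define
$$h_{\alpha,\beta}(x,t)\df\mbox{ largest size of a chain in }(\alpha\cup\beta\cup\omega)\cap\big([0,x]\times[0,t]\big)\,.$$
Under $\P_{a,b}$, the sets $\alpha,\beta,\omega$ are independent Poisson processes of intensities $a,b,1$.

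We rely on the following classical properties of HP under $\P^\lambda$ \cite{AlDi,CaGr}; see also \cite[Section 3.2]{CaPi}.
\begin{itemize}
\item[(H1)] The law of the increments of $h$ is invariant under translations of the plane. Let $\alpha$ be the particles in $(0,\infty)$ at time zero, $\beta$ the positive times at which a particle crosses the vertical axis, and $\omega$ the clocks in $(0,\infty)^2$. Then $(\alpha,\beta,\omega)$ has law $\P_{\lambda,1/\lambda}$, and $h-h(0,0)=h_{\alpha,\beta}$ in the first quadrant. In particular, $h(x,t)-h(x,0)$ is Poisson with mean $t/\lambda$.
\item[(H2)] The increments of $h$ in the second quadrant $(-\infty,0]\times[0,\infty)$ are independent of $(\alpha,\omega)$. Indeed, by \eqref{Variational}, they involve only the initial particles and the clocks to the left of the origin.
\item[(H3)] (Burke's theorem \cite[Theorem 3.1]{CaGr}.) In any box, the north-east corners of the space-time paths, their crossings of the top side, and their crossings of the right side form independent Poisson processes of intensities $1$, $\lambda$ and $1/\lambda$.
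\end{itemize}

For two height functions on the same region, we write
$$g\preceq g'\quad\mbox{ if }g'-g\mbox{ is non-decreasing in $x$ and non-increasing in $t$}\,.$$
The first condition says that $g'$ has all the particles of $g$. The second is included to make the order compatible with reflection. Three maps of the plane act simply on the stationary laws and on this order.
\begin{itemize}
\item The \emph{scaling} $(x,t)\mapsto(mx,t/m)$, with $m>0$, changes the density $\lambda$ into $\lambda/m$ and preserves $\preceq$.
\item The \emph{reflection} $(x,t)\mapsto(t,x)$ changes $\lambda$ into $1/\lambda$ and reverses $\preceq$.
\item The \emph{half-turn} $(x,t)\mapsto(-x,-t)$ preserves both $\lambda$ and $\preceq$. It acts by replacing $h$ with the right-continuous version of $-h(-x,-t)$.
\end{itemize}
The assertions about $\preceq$ are immediate. For the laws, the first two follow from (H1): both maps preserve the law of the clocks, the scaling changes the intensities on the axes to $\lambda/m$ and $m/\lambda$, and the reflection exchanges sources and sinks. The third follows from (H3), because the three point processes listed there are the clocks, sources and sinks of the rotated picture.

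\subsection{Erasing the Sinks}\label{Sinks}
We begin with the usual attractiveness of the process.

\begin{lem}\label{Attractive}
If $\alpha\subseteq\alpha'$ and $\beta\supseteq\beta'$ then, with the same clocks, $h_{\alpha,\beta}\preceq h_{\alpha',\beta'}$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{Attractive}\,\,}
Let $g=h_{\alpha,\beta}$ and $g'=h_{\alpha',\beta'}$, and follow their particles in a bounded interval $(0,x_0]$. A clock or sink at $(y,s)$ gives
$$g(x,s)=\max\{g(x,s-)\,,\,g(y,s-)+1\}\quad\mbox{ for }x\geq y\,,$$
and changes nothing for $x<y$. Thus the first particle to the right of $y$, if there is one, is deleted, and a particle is placed at $y$ if $y>0$.

Initially every particle of $g$ is a particle of $g'$, and each move preserves this. Indeed, suppose that a move common to both systems deletes from $g'$ a particle that belongs to $g$. That particle is also the first particle of $g$ to the right of $y$, so it is deleted from $g$ too. A sink in $\beta\setminus\beta'$ only deletes from $g$. Hence $g'-g$ is non-decreasing in $x$. The same argument with the axes exchanged shows that $g-g'$ is non-decreasing in $t$.

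\hfill$\Box$\\

The next lemma says that at density $r^2$ the sinks are not felt far to the right of the line $x=r^{-2}t$. This line lies between the characteristic $x=r^{-4}t$ and the diagonal.

\begin{lem}\label{Erase}
For all $r>1$ and $x,t>0$,
$$\P_{r^2,r^{-2}}\Big[h_{\alpha,\beta}\neq h_{\alpha,\emptyset}\mbox{ somewhere in }[x,\infty)\times[0,t]\Big]\leq e^{-\frac12(r-1)^2(x-r^{-2}t)}\,.$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{Erase}\,\,}
Put $G=h_{\alpha,\beta}(x,t)$, $H=h_{\alpha,\emptyset}(x,t)$ and $V=h_{\emptyset,\beta}(x,t)$. No chain contains both a source and a sink, so $G=\max\{H,V\}$. By Lemma \ref{Attractive}, the non-negative function $h_{\alpha,\beta}-h_{\alpha,\emptyset}$ attains its maximum over $[x,\infty)\times[0,t]$ at the corner $(x,t)$. The event in the statement is therefore $\{V>H\}$. Adding sinks can only increase $V$ and does not change $H$, so it suffices to bound $\P_{r^2,1/r}[V>H]$.

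We first check Rains' identity: for all $a,b>0$,
\begin{equation}\label{Rains}
\E_{a,b}\big[(ab)^{-G}\big]=e^{(1/b-a)x+(1/a-b)t}\,.
\end{equation}
Write $G=N+F$, where $N=h_{\alpha,\beta}(x,0)$ is the number of sources in $(0,x]$. On this interval, the Poisson process of intensity $1/b$ has density $(ab)^{-N}e^{-(1/b-a)x}$ with respect to that of intensity $a$. The left side of \eqref{Rains} thus equals $e^{(1/b-a)x}\,\E_{1/b,b}[(ab)^{-F}]$. By (H1), $F$ is Poisson with mean $bt$ under $\P_{1/b,b}$, and \eqref{Rains} follows.

Since $V\leq G$ and $V$ does not depend on the sources, two applications of \eqref{Rains} give
\begin{align*}
\E_{r^2,1/r}\big[r^{V}\big]\leq\E_{1,1/r}\big[r^{G}\big]&=e^{(r-1)x+(1-r^{-1})t}\,,\\
\E_{r^2,1/r}\big[r^{-G}\big]&=e^{(r-r^2)x+(r^{-2}-r^{-1})t}\,.
\end{align*}
The product of the right sides is $e^{-(r-1)^2(x-r^{-2}t)}$. On $\{V>H\}$ we have $V=G$, so the Cauchy--Schwarz inequality yields
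$$\P_{r^2,1/r}[V>H]\leq\E_{r^2,1/r}\big[r^{V/2}r^{-G/2}\big]\leq e^{-\frac12(r-1)^2(x-r^{-2}t)}\,.$$

\hfill$\Box$\\

\subsection{Proof of Theorem \ref{Sprinkling}}\label{Proof}
We prove \eqref{Main} for a class of functions that is closed under the three symmetries. Namely, we let $B_i$ be an open box and $f_i$ any measurable $[0,1]$-valued function of the increments of $h$ in $B_i$, and we understand monotonicity with respect to $\preceq$. A function on $\cD$ supported in a closed box is of this form, with the same monotonicity, for every slightly larger open box. The enlargement is harmless, because \eqref{Far} is strict and the error in \eqref{Main} is continuous in the distance.

\paragraph{Normalizing the densities.}
Apply the scaling with $m=\sqrt{\lambda\lambda'}\in[1/K,K]$. The two densities become $r^{-2}$ and $r^2$ in some order, where $r^4=\max\{\lambda,\lambda'\}/\min\{\lambda,\lambda'\}$. With $\delta\df1-1/r$ we have
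$$\epsilon=\min\{\lambda,\lambda'\}^{-2}\big(1-(1-\delta)^8\big)\leq 8K^2\delta\,.$$
Let $d$ be the distance between the scaled boxes and $p$ the sum of their values of $\per$. The scaling changes lengths by a factor of at most $K$, so \eqref{Far} gives
\begin{equation}\label{Scaled}
\delta d\geq 8p\qquad\mbox{ and }\qquad\delta^3d/8\geq c_I\epsilon^3\d(B_1,B_2)\,.
\end{equation}
From now on $\lambda,\lambda',B_1,B_2$ denote the scaled objects. It remains to prove \eqref{Main} with the error $q\df e^{-\delta^3d/8}$.

\paragraph{Placing the boxes.}
Let $(X,T)$ be the vector from the center of $B_1$ to the center of $B_2$. The reflection and the half-turn preserve $d$ and $p$. The half-turn preserves each of the alternatives (a) and (b). The reflection exchanges them, since it swaps $r^2$ with $r^{-2}$ and reverses the monotonicity of $f_2$. Reflecting if $|T|>|X|$, and then turning if $X<0$, we may assume that $X\geq|T|$. Then $2X\geq X+|T|\geq d$, and in particular $X>p$.

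Translate so that the right side of $B_1$ lies on the vertical axis and the lower of the two bottom sides lies on the horizontal axis. Then $B_1$ is in the second quadrant. The vector from a point of $B_1$ to a point of $B_2$ differs from $(X,T)$ by at most $p$ in each coordinate, and $B_2$ has height at most $p$. Hence
$$B_2\subseteq[x,\infty)\times[0,t]\,,\quad\mbox{ where }x\df X-p\mbox{ and }t\df X+p\,.$$
By \eqref{Scaled},
$$x-r^{-2}t\geq(1-r^{-2})X-2p\geq\delta d/2-2p\geq\delta d/4\,.$$
Since $r-1\geq\delta$, Lemma \ref{Erase} shows that
\begin{equation}\label{Close}
\P_{r^2,r^{-2}}\big[f_2(h_{\alpha,\beta})\neq f_2(h_{\alpha,\emptyset})\big]\leq q\,.
\end{equation}

\paragraph{Decoupling.}
Let $h$ be the height function at density $\lambda$, with $\alpha,\beta,\omega$ as in (H1), so that $f_2(h)=f_2(h_{\alpha,\beta})$. By (H2), $f_1(h)$ is independent of $(\alpha,\omega)$.

In case (a) we have $\lambda'=r^2$. Form $\alpha'$ by adding to $\alpha$ a Poisson process of intensity $\lambda'-\lambda$, independent of everything else. Then $f_2(h)\leq f_2(h_{\alpha',\emptyset})$ by Lemma \ref{Attractive}, and the right side is independent of $f_1(h)$. Using \eqref{Close}, we get
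$$\E^\lambda[f_1f_2]\leq\E^\lambda[f_1]\,\E\big[f_2(h_{\alpha',\emptyset})\big]\leq\E^\lambda[f_1]\big(\E^{\lambda'}[f_2]+q\big)\,.$$

In case (b) we have $\lambda=r^2$, so \eqref{Close} applies to $h$ itself and gives
$$\E^\lambda[f_1f_2]\leq\E\big[f_1(h)f_2(h_{\alpha,\emptyset})\big]+q=\E^\lambda[f_1]\,\E\big[f_2(h_{\alpha,\emptyset})\big]+q\,.$$
Thin $\alpha$ independently to a process $\alpha'$ of intensity $\lambda'$, and let $\beta'$ be an independent set of sinks of intensity $1/\lambda'$. Then $h_{\alpha',\beta'}\preceq h_{\alpha,\emptyset}$ by Lemma \ref{Attractive}. As $f_2$ is non-increasing,
$$\E\big[f_2(h_{\alpha,\emptyset})\big]\leq\E\big[f_2(h_{\alpha',\beta'})\big]=\E^{\lambda'}[f_2]\,.$$

In both cases $\E^\lambda[f_1f_2]\leq\E^\lambda[f_1]\,\E^{\lambda'}[f_2]+q$, as required.

\hfill$\Box$

\end{document}
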